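\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Que}{Question}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\dlog}{dlog}
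\DeclareMathOperator{\coeff}{coeff}

\begin{document}
\title{Rigid Laurent Polynomials in Four Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates, Kasprzyk, Pitton and Tveiten conjecture that mutation classes of rigid maximally mutable Laurent polynomials (MMLPs) in $n$ variables are in bijection with certain deformation classes of terminal Fano $n$-folds. We show that this fails for fourfolds, and by an infinite margin: we write down a sequence of rigid MMLPs in four variables that share one classical period and fall into infinitely many mutation classes. The classes are separated by a new mutation invariant. It rests on the fact that a real surface in a three-dimensional torus can never be contracted by real mutations if it is singular along a conic without real points. The same fact gives a Laurent polynomial in three variables that is rigid, but not $0$-mutable, in the sense of Corti, Filip and Petracci.
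\end{abstract}
\maketitle

\section{Introduction}

The mirror symmetry approach to classification~\cite{ECM} replaces a Fano variety of dimension $n$ by a Laurent polynomial $f$ in $n$ variables. The two are matched by requiring that the \emph{classical period}
\[
\pi_f(\kappa)=\sum_{k\geq0}\coeff_1(f^k)\,\kappa^k,
\]
which records the constant terms of the powers of $f$, equals the regularised quantum period of the variety. Many Laurent polynomials have the same period, since the period is unchanged by mutation. To turn a list of Laurent polynomials into a list of Fano varieties one must therefore decide which polynomials to admit, and which of them to identify.

Coates, Kasprzyk, Pitton and Tveiten propose to admit the rigid MMLPs and to identify those related by mutation. Their Conjecture~5.1 in~\cite{CKPT} asserts a bijection between mutation classes of rigid MMLPs in $n$ variables and qG-deformation classes of pairs $(Y,D)$. Here $Y$ is a Fano $n$-fold that has a toric degeneration and whose singularities are terminal, locally toric and qG-rigid, and $D\in|{-K_Y}|$ is general. Terminal Fano $n$-folds form a bounded family~\cite[Theorem~1.1]{Birkar}, so these pairs fall into finitely many deformation classes. The conjecture thus predicts a positive answer to the following.

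\begin{Que}\label{qu:finite}
Are there only finitely many mutation classes of rigid MMLPs in $n$ variables?
\end{Que}

We prove that the answer is no for $n=4$, the first dimension in which Fano manifolds have not been classified (Theorem~\ref{thm:main}).

\subsection{Mutation and rigidity}\label{sec:defs}
Let $N$ be a lattice with dual lattice $M$. A primitive $w\in M$ and a non-zero \emph{factor} $a\in\CC[w^\perp\cap N]$ define the field automorphism
\[
\mu_{w,a}\colon\CC(N)\to\CC(N),\qquad\bx^v\mapsto\bx^va^{w(v)}.
\]
We call $f\in\CC[N]$ \emph{mutable} with respect to $(w,a)$ if its \emph{mutation} $\mu_{w,a}(f)$ lies in $\CC[N]$. Equivalently, for each $i>0$ the part of $f$ on which $w=-i$ is divisible by $a^i$. Mutation equivalence is generated by mutations and the action of $\GL(N)$; see~\cite{ACGK}.

A Laurent polynomial is \emph{normalised} if it has coefficient $1$ at each vertex of its Newton polytope. A lattice polytope is \emph{Fano} if its vertices are primitive and the origin is an interior point. The standing conventions of~\cite[Convention~2.3]{CKPT} are that polynomials and factors are normalised with non-negative integer coefficients, and that the exponents of $f$ generate $N$. Our examples obey these conventions, and they remain inequivalent when arbitrary real factors are allowed.

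Rigid MMLPs are introduced in~\cite[\S2]{CKPT} by comparing mutation graphs. We recognise them by the criterion at the end of~\cite[\S4]{CKPT}: a normalised $f$, with Fano Newton polytope and no constant term, is a rigid MMLP as soon as its mutations determine its coefficients. We shall verify a stronger condition, in which the factors have no coefficients to be chosen.

\begin{Defn}\label{def:rigid}
Let $f$ be normalised, with Fano Newton polytope and zero constant term. We call $f$ \emph{binomially rigid} if there are pairs $(w_i,1+\bx^{v_i})$, with each $v_i$ primitive, such that $f$ is the only normalised $g\in\CC[N]$ that has zero constant term, satisfies $\Newt g=\Newt f$, and is mutable with respect to all of these pairs.
\end{Defn}

A primitive segment supports just one normalised polynomial. So a binomially rigid $f$ is already singled out by the list of mutations of the polytope $\Newt f$ that it realises. In particular it satisfies the local condition~\cite[(2.1)]{CKPT} and the criterion above.

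\subsection{Dimensions two and three}
In two variables there are ten mutation classes of rigid MMLPs~\cite[Theorem~3.12]{CKPT}. This depends on the classification of polygons by Kasprzyk--Nill--Prince~\cite{KNP}, of which Lutz has given a geometric proof~\cite{Lutz}. A closely related theorem of Blanc says that the volume-preserving birational maps of a two-dimensional complex torus are generated by automorphisms and mutations~\cite{Blanc}; see also Corti~\cite{Corti}. In three variables, the rigid MMLPs with reflexive Newton polytope form $98$ classes~\cite[Theorem~4.1]{CKPT}.

\subsection{Birational maps beyond mutation}
Our polynomials form an orbit of the composite of two volume-preserving involutions. One involution is a mutation. The other is adapted from the cluster algebra of the once-punctured torus. Fomin--Shapiro--Thurston found that the tagged arc complex of this surface is disconnected~\cite{FST}, and Zhou showed that a corresponding cluster variety carries two inequivalent cluster structures~\cite{Zhou}. Our involution is a version, with one frozen variable, of the passage between these structures. Its Laurent property is proved by the geometric method of Gross--Hacking--Keel~\cite{GHK}. The iteration is governed by a linear recurrence, as for affine cluster algebras of rank two~\cite{SZ}.

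These results on cluster algebras do not separate our polynomials, because a Laurent polynomial may be mutated with any factor that it admits, and not only with the binomials of a given seed. For general birational maps there are the invariants of Lin--Shinder~\cite{LS} and, in the volume-preserving case, of Loginov--Zhang~\cite{LZ}. These are built from the birational types of the contracted divisors. The divisors that our involutions contract in the torus are rational, and we look instead at their singularities. Our involution restricts to a family of standard quintic transformations, whose special role in the real plane Cremona group appears in~\cite{BM,Zim}.

Section~\ref{sec:inv} constructs the invariant and Section~\ref{sec:four} constructs the polynomials. Section~\ref{sec:three} treats $0$-mutability, and Section~\ref{sec:higher} describes what remains open.

\section{Persistent Divisors and a Mutation Invariant}\label{sec:inv}

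\subsection{Persistent divisors}
Let $\Gamma$ be a free abelian group of rank three, written multiplicatively. Put $T=\Spec\RR[\Gamma]$ and $K=\RR(\Gamma)$, and let $\Omega$ be the standard volume form $\dlog\gamma_1\wedge\dlog\gamma_2\wedge\dlog\gamma_3$, where the $\gamma_i$ are a basis of $\Gamma$.

\begin{Defn}
A \emph{chart} is a subgroup of $K^\times$ that is obtained from $\Gamma$ by finitely many steps of the form
\begin{equation}\label{eq:step}
\Lambda\ \longmapsto\ \Lambda'=\{\gamma a^{w(\gamma)}\mid\gamma\in\Lambda\},
\end{equation}
where $w\colon\Lambda\to\ZZ$ is a non-zero homomorphism and $0\neq a\in\RR[\ker w]$. A prime divisor $G\subset T$ is \emph{persistent} if $\ord_G$ vanishes on every chart.
\end{Defn}

Each chart is free of rank three and generates $K$, and its standard volume form is $\pm\Omega$.

\begin{Ex}\label{ex:cylinder}
If the equation $a$ of $G$ has a Newton polytope of dimension at most two, then $G$ is not persistent. Indeed, after multiplying $a$ by a monomial we can use it in~\eqref{eq:step}.
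\end{Ex}

\begin{Lemma}\label{lem:transport}
Let $G$ be persistent, and let $\mu$ be the automorphism $\gamma\mapsto\gamma a^{w(\gamma)}$ of $K$, with $w$ and $a$ as in~\eqref{eq:step} for $\Lambda=\Gamma$. There is a persistent divisor $G'$ such that $\ord_{G'}(a^j\mu(g))=\ord_G(g)$ for all $g\in K^\times$ and $j\in\ZZ$.
\end{Lemma}

\begin{proof}
Persistence gives $\ord_G(a)=0$. Since $\mu$ is an automorphism of $\RR[\Gamma][a^{-1}]$ that fixes $a$, the valuation $\ord_G\circ\mu^{-1}$ is that of a prime divisor $G'\subset T$, and $\ord_{G'}(a)=0$. The subgroup $\mu^{-1}(\Gamma)$ is a chart, so $\mu^{-1}$ takes charts to charts. Thus $G'$ is persistent.
\end{proof}

\begin{Prop}\label{prop:persistent}
Let $C\subset T$ be an integral curve with function field $k$. Suppose that $\RR$ is algebraically closed in $k$, and that $k$ is not a rational function field over $\RR$. Then every prime divisor of $T$ with multiplicity at least two along $C$ is persistent.
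\end{Prop}

The case that we need is the following.

\begin{Ex}\label{ex:G}
Let $u,v,t$ be a basis of $\Gamma$, and set
\[
X=\frac{t+u^2+v^2}{uv},\qquad\Phi=tX^2+(1-t)^2.
\]
The equation $\Phi=0$ defines a reduced irreducible complex curve in the $(X,t)$-plane, and the conic $t+u^2+v^2=Xuv$ is irreducible when $t\neq0$ and $X^2\neq4$. All fibres of $(X,t)$ on the torus are curves, so $\Phi$ is an irreducible Laurent polynomial, even over $\CC$. It lies in the square of the ideal of
\[
C=\{t=1,\ X=0\}=\{t=1,\ u^2+v^2+1=0\}.
\]
This is a conic without real points, and so the divisor $\{\Phi=0\}$ is persistent.
\end{Ex}

The difficulty in Proposition~\ref{prop:persistent} is that a mutation can move $C$ out of the torus. We therefore follow the local ring $\cO=\cO_{T,C}\subset K$ rather than the curve. It is regular of dimension two, its residue field is $k$, and $\Omega$ generates its module of $3$-forms. We write $\bar g\in k$ for the residue of $g\in\cO$. The hypotheses on $k$ imply that every element of $k\setminus\RR$ is transcendental, that $k$ cannot be generated by one element, and that
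\begin{equation}\label{eq:k}
\text{if $k=\RR(\alpha,\beta)$ then $\alpha^i\beta^j\notin\RR$ for all $(i,j)\neq(0,0)$.}
\end{equation}
For~\eqref{eq:k}, we may take $i$ and $j$ coprime because $\RR$ is algebraically closed in $k$. Then $\alpha^i\beta^j$ is one of a pair of generators of $k$.

Call a chart $\Lambda$ \emph{adapted} if $\Lambda\cap\cO^\times$ has rank at least two and contains an element whose residue is not in $\RR$. The subgroup $\Lambda\cap\cO^\times$ is saturated in $\Lambda$, so an adapted chart has a basis as in the next lemma.

\begin{Lemma}\label{lem:local}
Let $p,r,s$ be a basis of a chart, with $p,r\in\cO^\times$ and $\bar r\notin\RR$. Then $\cO$ dominates the local ring $V$ of a curve in $\Spec\RR[p^{\pm1},r^{\pm1}]$. If $\varpi$ is a uniformiser of $V$, then one of the following holds for some $m\in\ZZ$ and $\sigma\in\cO^\times$:
\begin{enumerate}
\item $\varpi$ is a regular parameter of $\cO$, $s=\varpi^m\sigma$, and $\cO$ is a localisation of $V[\sigma^{\pm1}]$;
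\item $\varpi=\varpi_1\varpi_2$ with each $\varpi_i$ a regular parameter of $\cO$, $s=\varpi_1^{m+1}\varpi_2^m\sigma$, and $k$ is the residue field of $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The image of $\RR[p^{\pm1},r^{\pm1}]$ in $k$ has transcendence degree one, which gives $V$. We have $\RR(r)\subset V$, and we regard $\cO$ as the local ring of a closed point on a smooth surface over $\RR(r)$. Since $dp\wedge dr$ is a unit times $d\varpi\wedge dr$, the relative $2$-forms of $\cO$ are generated by
\[
\eta=d\varpi\wedge\dlog s=\varpi\,\dlog\varpi\wedge\dlog s.
\]
A prime of $\cO$ that occurs in $s$ must divide $\varpi$. Otherwise $\varpi$ would restrict to a non-constant function on the corresponding curve, and $\eta$ would have a pole there. The form $\dlog\varpi\wedge\dlog s$ has at most a simple pole along any divisor on any model. Applied to the primes of $\cO$, this shows that $\varpi$ is square-free. Applied to the blow-up of the closed point, where $\eta$ vanishes to order one, it shows that $\varpi$ has multiplicity at most two.

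Suppose that $s=\varpi^m\sigma$ with $\sigma$ a unit; this is automatic if $\varpi$ is prime. Then $d\varpi\wedge d\sigma$ is a generator, so $V[\sigma^{\pm1}]\to\cO$ is essentially \'etale. It is also birational, hence a localisation. This is case~(1).

Otherwise $\varpi=\varpi_1\varpi_2$ for non-associate regular parameters $\varpi_i$, and we may write $s=\varpi_1^{m+d}\varpi_2^m\sigma$ with $d>0$. Put $\alpha=s/\varpi^m=\varpi_1^d\sigma$ and $\beta=\varpi_2^d/\sigma$. The ring $V[\alpha,\beta]$, in which $\alpha\beta=\varpi^d$, is normal with fraction field $K$. The ideal $(\alpha,\beta)\cO$ is primary to the maximal ideal. By Zariski's Main Theorem, $\cO$ is the localisation of $V[\alpha,\beta]$ at $(\alpha,\beta,\varpi)$. Regularity forces $d=1$, and we are in case~(2).
\end{proof}

\begin{Lemma}\label{lem:adapted}
Every chart is adapted.
\end{Lemma}

\begin{proof}
Clearly $\Gamma$ is adapted. Let $\Lambda$ be adapted, let $\Lambda'$ be given by~\eqref{eq:step}, and put $\Lambda_0=\Lambda\cap\cO^\times$. Note that $\ker w$ is a saturated subgroup of rank two in both $\Lambda$ and $\Lambda'$.

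Suppose that $\ker w\subset\Lambda_0$. It suffices to find a non-constant residue on $\ker w$. If $\Lambda_0$ has rank two then it equals $\ker w$, and we are done. If $\Lambda_0=\Lambda$ then we are in case~(1) of Lemma~\ref{lem:local} with $m=0$, so the residues of $\Lambda$ generate $k$. As $k$ is not generated by one element, the residues of $\ker w$ are not all constant.

Now suppose that $\ker w\not\subset\Lambda_0$, so that $\Lambda_0$ has rank two. Let $p$ generate $\ker w\cap\Lambda_0$, and extend it to bases $p,q$ of $\ker w$ and $p,r$ of $\Lambda_0$. By Lemma~\ref{lem:local}, either $q$ or $q^{-1}$ lies in the maximal ideal of $\cO$. We may assume that $q$ does.

\subsubsection*{Case $\bar p\notin\RR$}
Write $a=q^j(a_0(p)+a_1(p)q+\cdots)$ with $a_0\neq0$. The bracket is a unit, since $\bar p$ is transcendental. Thus $\gamma a^{w(\gamma)}$ is a unit if and only if $\gamma q^{jw(\gamma)}\in\Lambda_0$. The map $\gamma\mapsto\gamma q^{jw(\gamma)}$ is an automorphism of $\Lambda$. So the units in $\Lambda'$ form a subgroup of rank two, and this subgroup contains $p$.

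\subsubsection*{Case $\bar p=c\in\RR$}
Here $\bar r\notin\RR$. Apply Lemma~\ref{lem:local} to a basis $p,r,s$ of $\Lambda$, taking $\varpi=p-c$. The residue field of $V$ is $\RR(r)$, so we are in case~(1) and $k=\RR(\bar r,\bar\sigma)$. We have $q=\varpi^eq'$, where $q'$ is a monomial in $p,r,\sigma$ that involves $\sigma$. By~\eqref{eq:k} the residue of $q'$ is transcendental. Write $a=\varpi^ja'$, where $a'\in\RR[p^{\pm1},q'^{\pm1}]$ is not divisible by $\varpi$. Then $a'$ is a unit of $\cO$.

Every element of $\Lambda'$ is therefore a unit times a power of $\varpi$. Hence $\Lambda'$ has a basis $p,r',s'$ with $s'=\varpi^{m'}\sigma'$ and $r',\sigma'\in\cO^\times$. The elements $p,r',\sigma'$ generate $K$, and
\[
\dlog p\wedge\dlog r'\wedge\dlog\sigma'=\dlog p\wedge\dlog r'\wedge\dlog s'=\pm\Omega.
\]
So $\RR[p,r',\sigma']\to\cO$ is essentially \'etale and birational, hence a localisation, and $k=\RR(\bar r',\bar\sigma')$. By~\eqref{eq:k} we have $\bar r'\notin\RR$, and $\Lambda'$ is adapted.
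\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:persistent}]
By Lemmas~\ref{lem:local} and~\ref{lem:adapted}, every prime of $\cO$ that occurs in an element of a chart is a regular parameter. The local equation of a prime divisor with multiplicity at least two along $C$ is a prime of $\cO$ that is not a regular parameter.
\end{proof}

\subsection{Wild faces}
Let $N$ have any rank, let $f\in\RR[N]$, and let $F$ be a three-dimensional face of $\Newt f$ whose affine span misses the origin. Write $N_F\subset N$ for the lattice of vectors parallel to $F$. The terms of $f$ on $F$ can be written as $\bx^vf_F$ with $f_F\in\RR[N_F]$. The \emph{height} of $F$ is the largest integer that divides the image of $v$ in $N/N_F$. For a facet this is the usual lattice distance from the origin.

\begin{Defn}
The face $F$ is \emph{wild} if there is a persistent divisor $G\subset\Spec\RR[N_F]$ such that $\ord_G(f_F)$ is not divisible by the height of $F$. We write $\cH(f)$ for the finite set of heights of the wild faces.
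\end{Defn}

\begin{Thm}\label{thm:invariant}
The set $\cH(f)$ is invariant under $\GL(N)$ and under mutations with real factors.
\end{Thm}

\begin{proof}
Invariance under $\GL(N)$ is clear. Let $f'=\mu_{w,a}(f)$, and let $F$ be a wild face for $f$, of height $\ell$. Since mutations are reversible, it is enough to show that $\ell\in\cH(f')$.

Choose $\lambda\in M_\RR$ that attains its minimum on $\Newt f$ precisely along $F$, and that satisfies $\lambda^\perp\cap N=N_F$. Write $\init_\lambda$ for the sum of the terms on which $\lambda$ is least, extended multiplicatively to rational functions. Multiplying $a$ by a monomial in $w^\perp$ changes $f'$ by an element of $\GL(N)$, so we may assume that $a_0=\init_\lambda a$ lies in $\RR[N_F\cap w^\perp]$. Then $\init_\lambda\mu_{w,a}(\bx^u)=\mu_{w,a_0}(\bx^u)$ has weight $\lambda(u)$ for every $u\in N$. As $\mu_{w,a_0}$ is injective, no cancellation occurs, and
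\[
\init_\lambda f'=\mu_{w,a_0}(\bx^vf_F)=\bx^v\cdot a_0^{w(v)}\mu_{w,a_0}(f_F).
\]
If $w$ vanishes on $N_F$, then $\ell$ divides $w(v)$ and $\mu_{w,a_0}(f_F)=f_F$. The order along each prime divisor is then unchanged modulo $\ell$. If $w$ does not vanish on $N_F$, we apply Lemma~\ref{lem:transport}. In both cases $\bx^{-v}\init_\lambda f'\in\RR[N_F]$ vanishes along some persistent divisor to an order that is not divisible by $\ell$. Its Newton polytope is three-dimensional by Example~\ref{ex:cylinder}. So $\lambda$ selects a wild face of height $\ell$ for $f'$.
\end{proof}

\section{Rigid Laurent Polynomials in Dimension 4}\label{sec:four}

In this section $N=\ZZ^4$, with variables $x,y,z,t$ in that order, and $\Omega$ is the standard volume form in these variables. We give $x,y,z$ degree one and $t$ degree zero. Set
\[
X=\frac{tx^2+y^2+z^2}{yz},\qquad\Phi=1+(X^2-2)t+t^2,\qquad h=\frac{\Phi}{xt},\qquad I=h+\frac{x+2}{t}.
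\]
With $u=y/x$ and $v=z/x$, the functions $X$ and $\Phi$ are those of Example~\ref{ex:G}. We use the four pairs
\begin{equation}\label{eq:data}
\begin{aligned}
(w_x,a_x)&=\big((1,0,0,0),\,1+tz^2/y^2\big),&\qquad(w_y,a_y)&=\big((0,1,0,0),\,1+tx^2/z^2\big),\\
(w_z,a_z)&=\big((0,0,1,0),\,1+tx^2/y^2\big),&(w_t,a_t)&=\big((0,1,1,2),\,1+x\big).
\end{aligned}
\end{equation}
Each factor is a binomial on a primitive segment.

\begin{Ex}\label{ex:f0}
The first member of our sequence is
\[
f_0=I+y+z=y+z+\frac{(1+x)^2}{xt}+\frac tx+\frac{y^2}{xz^2}+\frac{z^2}{xy^2}+\frac{2tx}{y^2}+\frac{2tx}{z^2}+\frac{t^2x^3}{y^2z^2}.
\]
The parts of $f_0$ on which $w_x$, $w_y$, $w_z$, $w_t$ are negative are, respectively,
\[
\frac{(y^2+tz^2)(ty^2+z^2)}{xty^2z^2},\qquad\frac{(z^2+tx^2)^2}{xy^2z^2},\qquad\frac{(y^2+tx^2)^2}{xy^2z^2},\qquad\frac{(1+x)^2}{xt}.
\]
So $f_0$ is mutable with respect to all four pairs. Each term with coefficient $2$ is the midpoint of two other terms, so $f_0$ is normalised. Its Newton polytope $P_0$ is the convex hull of $H=\Newt h$, in degree $-1$, and of the triangle $\Delta=\Newt(x/t+y+z)$, in degree $1$. In particular the vertices are primitive.

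Suppose that $(\alpha,\beta,\gamma,\delta)\in M_\RR$ is non-negative on $P_0$. The monomials $x/t$, $t/x$ and $1/(xt)$ give $\alpha=\delta\leq0$. The monomials $y$, $z$ and $t^2x^3/(y^2z^2)$ then give $\beta,\gamma\geq0$ and $5\alpha\geq2\beta+2\gamma$. Thus all four entries vanish, and $P_0$ is a Fano polytope.
\end{Ex}

\subsection{Two involutions}
Consider the sequences $(u_k)_{k\in\ZZ}$ in $\CC(N)$ that satisfy
\[
u_{k-1}+u_{k+1}=Xu_k.
\]
They form a two-dimensional vector space. The shift $(Su)_k=u_{k+1}$ acts on it with $S+S^{-1}=X$, and hence
\begin{equation}\label{eq:factor}
(S^{-1}+tS)(S+tS^{-1})=\Phi.
\end{equation}
Let $\by=(y_k)$ be the sequence with $y_0=y$ and $y_1=z$. Define
\[
\hat x=\frac\Phi x,\qquad\hat\by=\frac{(S^{-1}+tS)^2\by}{x^2},\qquad\text{so that}\qquad\hat y_k=\frac{y_{k-2}+2ty_k+t^2y_{k+2}}{x^2}.
\]

\begin{Lemma}\label{lem:inv}
The substitutions
\[
\iota\colon(x,y,z,t)\mapsto(\hat x,\hat y_1,\hat y_0,t),\qquad
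\mu\colon(x,y,z,t)\mapsto\Big(x,\ \frac{(1+x)z}{t},\ \frac{(1+x)y}{t},\ \frac{(1+x)^2}{t}\Big)
\]
are involutions of $\CC(N)$. Both fix $X$ and $I$, preserve $\Omega$ up to sign, and send each variable to a normalised Laurent polynomial. Moreover $\iota(y_k)=\hat y_{1-k}$ and $\mu(y_k)=(1+x)y_{1-k}/t$.
\end{Lemma}

\begin{proof}
The map $\mu$ is $\mu_{w_t,a_t}$ followed by a monomial change of variables. It is visibly an involution that fixes $X$. It fixes $I$ because it exchanges the first two terms of
\begin{equation}\label{eq:I}
I=\frac{(1+x)^2}{xt}+\frac tx+\frac{X^2-2}{x}.
\end{equation}

For $\iota$, adjoin $\xi$ with $\xi+\xi^{-1}=X$. The linear forms $u_1-\xi^{-1}u_0$ and $u_1-\xi u_0$ are eigenvectors of $S$ with eigenvalues $\xi$ and $\xi^{-1}$. Their product is $u_0^2+u_1^2-Xu_0u_1$, which equals $-tx^2$ on $\by$. By~\eqref{eq:factor} it equals $-t\hat x^2$ on $\hat\by$. This says that the substitution $\iota$ fixes $X$. Again by~\eqref{eq:factor},
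\[
x=\Phi/\hat x,\qquad\by=(S+tS^{-1})^2\hat\by/\hat x^2.
\]
So $\hat x,\hat y_0,\hat y_1,t$ generate $\CC(N)$, and $\iota$ is an automorphism. The recurrence gives $\iota(y_k)=\hat y_{1-k}$. The last display then gives $\iota(\hat x)=x$ and $\iota(\hat y_k)=y_{1-k}$. Thus $\iota$ is an involution, and it fixes $I=(x+2+\hat x)/t$.

Put $\zeta=z-\xi^{-1}y$. Differentiating $y^2+z^2-Xyz=-tx^2$ modulo $dx$ and $dt$ gives
\[
\frac{dy\wedge dz}{yz}=\frac{dy\wedge dX}{2z-Xy}=\dlog\zeta\wedge\dlog\xi.
\]
So $\pm\Omega$ is the standard volume form in $x,\zeta,\xi,t$. Replacing $(x,y,z)$ by $(\hat x,\hat y_0,\hat y_1)$ fixes $\xi$ and $t$, sends $x$ to $\Phi/x$, and multiplies $\zeta$ by $(\xi^{-1}+t\xi)^2/x^2$. It therefore preserves $\Omega$ up to sign, and so does $\iota$.

Finally $\hat x=th$ is normalised, and
\begin{align*}
x^2yz^2\,\hat y_0&=y^4+2tx^2y^2+t^2x^4+2ty^2z^2+t^2z^4+(t+t^3)x^2z^2,\\
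x^2y^2z\,\hat y_1&=y^4+2ty^2z^2+t^2z^4+2t^3x^2z^2+t^4x^4+(t+t^3)x^2y^2.
\end{align*}
Here too each term with coefficient $2$ is the midpoint of two others.
\end{proof}

\begin{Lemma}\label{lem:newton}
Let $\theta$ be $\iota$ or $\mu$, and let $g,g',\theta(g),\theta(g')$ be non-zero Laurent polynomials.
\begin{enumerate}
\item If $\Newt g\subseteq\Newt g'$ then $\Newt\theta(g)\subseteq\Newt\theta(g')$.
\item If $g$ is normalised then so is $\theta(g)$. If $\Newt g$ is Fano then so is $\Newt\theta(g)$.
\item The polynomials $g$ and $\theta(g)$ have the same constant term.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\lambda\in M_\RR$ let $\ord_\lambda g$ be the minimum of $\lambda$ on $\Newt g$; this extends to a valuation on $\CC(N)$. Define a continuous map $\theta^\flat\colon M_\RR\to M_\RR$ by $\theta^\flat(\lambda)(v)=\ord_\lambda\theta(\bx^v)$.

Call $\lambda$ generic if it is injective on $N$. In that case, by Lemma~\ref{lem:inv}, $\init_\lambda\theta(\bx^v)=\bx^{Lv}$ for a linear map $L\colon N\to N$. The pull-back of $\Omega$ is $(\det L+\epsilon)\Omega$ with $\ord_\lambda\epsilon>0$. It is also $\pm\Omega$, so $\epsilon=0$ and $L\in\GL(N)$. Hence $\theta^\flat(\lambda)=\lambda\circ L$ is generic. If $c\bx^v$ is the initial term of $g$ for $\theta^\flat(\lambda)$, then $c\bx^{Lv}$ is the initial term of $\theta(g)$ for $\lambda$. Every vertex of $\Newt\theta(g)$ arises in this way, so being normalised and having primitive vertices are both preserved. Also
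\[
\ord_\lambda\theta(g)=\ord_{\theta^\flat(\lambda)}g
\]
for generic $\lambda$, and by continuity for all $\lambda$. This gives~(1). Taking $g$ to be the images of the variables shows that $\theta^\flat$ is an involution, so it sends non-zero vectors to non-zero vectors. Thus the origin remains an interior point, which completes~(2).

For~(3), fix a generic $\lambda$ and a small $\varepsilon>0$. On the compact torus $\{|\bx^v|=\varepsilon^{\lambda(v)}\}$, the image under $\theta$ of each variable is dominated by its initial term. The birational map defined by $\theta$ is therefore regular there, and is homotopic in $(\CC^\times)^4$ to the monomial automorphism given by $L$. Integrate the pull-back of the closed form $g\,\Omega$, which is $\det(L)\,\theta(g)\,\Omega$, over this torus.
\end{proof}

\subsection{The Laurent property}
Let $R_x,R_y,R_z,R_t\subset\CC[N]$ be the rings of polynomials that are mutable with respect to the four pairs~\eqref{eq:data}. If $p$ is a monomial with $w(p)=1$, then the ring attached to $(w,a)$ is $\CC[w^\perp\cap N][p,a/p]$. For irreducible $a$ it is cut out of $\CC[N]$ by the condition $\nu\geq0$, where $\nu$ is the valuation
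\[
\nu\Big(\sum_ig_ip^i\Big)=\min_i\,(i+\ord_ag_i),\qquad g_i\in\CC[w^\perp\cap N].
\]
We write $\nu_x$ and $\nu_t$ for the valuations attached to
\[
R_x=\CC\Big[y^{\pm1},z^{\pm1},t^{\pm1},x,\frac{y^2+tz^2}{x}\Big],\qquad
R_t=\CC\Big[x^{\pm1},\Big(\frac zy\Big)^{\pm1},\Big(\frac t{y^2}\Big)^{\pm1},y,\frac{1+x}{y}\Big].
\]
Set $A_0=R_x\cap R_y\cap R_z$ and $A=A_0\cap R_t$.

The ring $R=\CC[x^{\pm1},t^{\pm1},X,y,z]$ is the coordinate ring of the smooth hypersurface
\[
W=\{y^2+z^2+tx^2=Xyz\}.
\]
This is covered by $\{z\neq0\}=\Spec R_y$ and $\{y\neq0\}=\Spec R_z$, so $R=R_y\cap R_z$. As in Example~\ref{ex:G}, the function $\Phi$ cuts out a reduced prime divisor $G\subset W$, and $G$ meets the torus.

\begin{Lemma}\label{lem:onG}
On $G$ we have $\hat y_0\neq0$ and $\hat y_{k+1}=r\hat y_k$ for all $k$, where $r=tX/(t-1)$ satisfies $r^2=-t$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:factor}, $\hat y_{k+1}+t\hat y_{k-1}=(1-t)\hat y_{k+1}+tX\hat y_k$ vanishes on $G$. The equality $r^2=-t$ restates $\Phi=0$. Finally,
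\[
x^2\hat y_0=\big(X^2-(1-t)^2\big)y+(t^2-1)Xz,
\]
and on $G$ the functions $y$ and $z$ are algebraically independent over $\CC(X,t)$.
\end{proof}

\begin{Prop}\label{prop:laurent}
We have $\iota(A_0)=A_0$ and $\iota(A)=\mu(A)=A$.
\end{Prop}

\begin{proof}
As the maps are involutions, inclusions suffice. The ring $A_0$ is defined by the conditions $\nu\geq0$, where $\nu$ runs over $\nu_x$ and the prime divisors of $W$. For $A$ we add $\nu_t$. Given such a $\nu$, it is enough to show that $\nu\geq0$ on the image of one of the rings $R$, $R_x$, $R_t$. For the statement about $A_0$ we may use only $R$ and $R_x$.

\subsubsection*{The involution $\iota$}
The ring $\iota(R)$ is generated by $\hat x^{\pm1},t^{\pm1},X,\hat y_0,\hat y_1$. It is regular along every prime divisor of $W$ other than $G$.

Along $G$, the function $\hat x$ has order one. By Lemma~\ref{lem:onG}, $\hat y_0$ and $\hat y_1$ are units and $\hat y_1^2+t\hat y_0^2$ vanishes. So $\iota(R_x)$ is regular along $G$.

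In the valuation ring of $\nu_x$, put $\rho=z/y$. Then $x$ and $1+t\rho^2$ are both uniformisers. Modulo $x^2$ we have $X\equiv\rho+\rho^{-1}$, hence $y_k\equiv\rho^ky$ and
\[
\Phi\equiv(1+t\rho^2)(1+t\rho^{-2}),\qquad x^2\hat y_k\equiv\rho^{k-2}(1+t\rho^2)^2y\equiv0.
\]
The element $1+t\rho^{-2}$ has residue $1-t^2\neq0$. So $\hat x$ is a unit, each $\hat y_k$ is regular, and $\nu_x\geq0$ on $\iota(R)$. This proves that $\iota(A_0)=A_0$.

For $\nu_t$, the elements $y$, $z$ and $1+x$ have value $1$, the element $t$ has value $2$, and $x$ and $X$ have value $0$. Thus $\nu_t(\hat x-x^{-1})\geq2$ and $\nu_t(\hat y_k-y_{k-2}/x^2)\geq3$. The polynomials
\[
y_{-1}=\frac{y^2+tx^2}{z},\qquad y_{-2}=\frac{(y^2+tx^2)^2+tx^2z^2}{yz^2}
\]
are homogeneous of weight one for $w_t$ and are not divisible by $1+x$. It follows that $\nu_t(\hat y_0)=\nu_t(\hat y_1)=1$, that $\nu_t(\hat x)=0$, and that $\nu_t(1+\hat x)=1$. So $\nu_t\geq0$ on $\iota(R_t)$.

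\subsubsection*{The involution $\mu$}
The ring $\mu(R)$ is regular along every prime divisor of $W$ other than $\{1+x=0\}$. It is also regular at $\nu_t$, where the images of all four variables are units. The ring $\mu(R_t)$ is generated by $x^{\pm1}$, $(y/z)^{\pm1}$, $(t/z^2)^{\pm1}$, $(1+x)z/t$ and $t/z$, so it is regular along $\{1+x=0\}$. At $\nu_x$ the images of $y,z,t$ are units, and
\[
\mu(y^2+tz^2)=(1+x)^2\big((1+x)^2y^2+tz^2\big)/t^3
\]
has positive value. So $\nu_x\geq0$ on $\mu(R_x)$.
\end{proof}

\begin{Defn}
Let $\varphi$ be the field automorphism $\iota\circ\mu$. For $m\geq0$ set
\[
f_m=\varphi^m(f_0)=I+\varphi^m(y)+\varphi^m(z).
\]
\end{Defn}

By Example~\ref{ex:f0} and Proposition~\ref{prop:laurent}, each $f_m$ is a Laurent polynomial in $A$. By Lemma~\ref{lem:newton}, it is normalised, its Newton polytope is Fano, and its constant term is zero. Applying Lemma~\ref{lem:newton}(3) to powers gives $\pi_{f_m}=\pi_{f_0}$.

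\subsection{Rigidity}

\begin{Lemma}\label{lem:h}
If $g\in A_0$ and $\Newt g\subseteq H$, then $g$ is a scalar multiple of $h$.
\end{Lemma}

\begin{proof}
We have $\iota(h)=x/t$. By Proposition~\ref{prop:laurent} and Lemma~\ref{lem:newton}(1), $\iota(g)$ is a scalar multiple of this monomial.
\end{proof}

\begin{Prop}\label{prop:rigid}
Each $f_m$ is binomially rigid, with respect to the pairs~\eqref{eq:data}.
\end{Prop}

\begin{proof}
Let $g\in A$ be normalised, with zero constant term and with $\Newt g=\Newt f_m$. By Proposition~\ref{prop:laurent} and Lemma~\ref{lem:newton}, the polynomial $\varphi^{-m}(g)$ has the same properties relative to $f_0$. So we may take $m=0$.

Decompose $g=g_{-1}+g_0+g_1$ by degree. The factors $a_x,a_y,a_z$ have degree zero, so each $g_i$ lies in $A_0$. Lemma~\ref{lem:h} gives $g_{-1}=h$. The only lattice points of $\Delta$ are its vertices, so $g_1=x/t+y+z$.

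Let $x^ay^bz^ct^d$ be a monomial of $g_0$. Then $2(a,b,c,d)\in H+\Delta$, which gives $a\geq0$ and $b,c\geq-1$, with $a+b+c=0$. The case $(a,b,c)=(2,-1,-1)$ does not occur, because the only point of $H+\Delta$ with first coordinate $4$ is
\[
(3,-2,-2,2)+(1,0,0,-1)=(4,-2,-2,1).
\]
The part of $g_0$ with $b=-1$ is therefore $(\beta_1(t)x+\beta_2(t)z)/y$ for some Laurent polynomials $\beta_i$. It is divisible by $z^2+tx^2$, so it vanishes. In the same way the part with $c=-1$ vanishes. Thus $g_0$ depends only on $t$.

The functional $w_t$ takes values in $[-2,2]$ on $H$ and in $[-2,1]$ on $\Delta$, so $d\in\{-1,0\}$. As the constant term is zero, $g_0=\gamma/t$ with $\gamma\in\CC$. The part of $g$ with $w_t=-2$ is now $(x+\gamma+x^{-1})/t$. This is divisible by $(1+x)^2$, so $\gamma=2$ and $g=f_0$.
\end{proof}

\subsection{A linear recurrence}
By Lemma~\ref{lem:inv},
\[
\varphi(x)=\hat x,\qquad\varphi(t)=(1+\hat x)^2/t,\qquad\varphi(y_k)=(1+\hat x)\hat y_k/t.
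\]
Put $x_m=\varphi^m(x)$ and $t_m=\varphi^m(t)$. Since $\varphi$ fixes $X$ and $I$, equations~\eqref{eq:factor} and~\eqref{eq:I} give
\begin{gather*}
x_mx_{m+1}=(S^{-2}+t_m)(S^2+t_m),\qquad t_mt_{m+1}=(1+x_{m+1})^2,\\
I=\frac{x_m+2+x_{m+1}}{t_m}=\frac{t_{m-1}+t_m+S^2+S^{-2}}{x_m}.
\end{gather*}
Define functions $\tau_m$ and operators $B_m$ by $\tau_0=1$, $B_0=1$ and
\[
\tau_{m+1}=\frac{1+x_{m+1}}{t_m}\,\tau_m,\qquad B_{m+1}=\frac{S^{-2}+t_m}{x_m}\,B_m.
\]
Induction on $m$ gives
\begin{equation}\label{eq:closed}
\varphi^m(\by)=\tau_m\,S^{2m}B_m^2\,\by.
\end{equation}
The relations above show that $\tau_{m-1}=(1+x_m)\tau_m/t_m$ and $B_{m-1}=(S^2+t_{m-1})B_m/x_m$. Hence
\begin{equation}\label{eq:rec}
\tau_{m+1}+\tau_{m-1}=I\tau_m,\qquad B_{m+1}+B_{m-1}=IB_m,
\end{equation}
with $\tau_1=h+1/t$ and $B_1=(S^{-2}+t)/x$.

\begin{Prop}\label{prop:positive}
The coefficients of $f_m$ are non-negative integers, and its exponents generate $N$.
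\end{Prop}

\begin{proof}
Suppose that $u_{m+1}+u_{m-1}=(\rho+\rho^{-1}+J)u_m$, and put $d_m=u_{m+1}-\rho u_m$. Then
\[
u_{m+1}=\rho u_m+d_m,\qquad d_{m+1}=\rho^{-1}d_m+Ju_{m+1}.
\]
So any semiring that contains $\rho^{\pm1}$, $J$, $u_0$ and $d_0$ contains $u_m$ for all $m\geq0$.

First take $u_k=y_k$, with $\rho=z/y$, $J=tx^2/(yz)$ and $d_0=0$. Together with the symmetry $y\leftrightarrow z$, this shows that every $y_k$ has non-negative integer coefficients. Next take $\rho=t/x$ and
\[
J=I-\frac tx-\frac xt=\frac{1+2x}{xt}+\frac{X^2-2}{x}.
\]
The elements $\rho^{\pm1}$, $J$ and $\tau_1-\rho$ lie in the semiring $\mathcal P=\ZZ_{\geq0}[x^{\pm1},y^{\pm2},z^{\pm2},t^{\pm1}]$, and $B_1-\rho=S^{-2}/x$. By~\eqref{eq:rec}, $\tau_m\in\mathcal P$ and $B_m\in\mathcal P[S^{-2}]$. Now~\eqref{eq:closed} shows that $\varphi^m(y)$ and $\varphi^m(z)$ have non-negative integer coefficients, as does $I$.

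In particular no terms cancel in $f_m$. The monomials $x/t$, $1/t$, $tx/y^2$ and $tx/z^2$ of $I$ generate the subgroup $\langle x,y^2,z^2,t\rangle$. The polynomial $y_k$ is odd in $y$ and even in $z$ when $k$ is even, and the reverse holds when $k$ is odd. By~\eqref{eq:closed}, $\varphi^m(y)$ and $\varphi^m(z)$ have the same parities as $y$ and $z$. So the exponents of $f_m$ generate $N$.
\end{proof}

\begin{Prop}\label{prop:wild}
For $m\geq1$, the polynomial $f_m$ has a wild facet of height $3m-1$.
\end{Prop}

\begin{proof}
The part of $I$ of lowest degree is $h$, which has degree $-1$. The operator $S$ has degree zero, since $X$ does. By~\eqref{eq:rec}, the lowest parts of $\tau_m$ and $B_m$ are $h^m$ and $h^{m-1}B_1$. We also have $B_1^2\by=S^{-2}\hat\by$. By~\eqref{eq:closed}, the polynomial $f_m$ has no terms in degree less than $1-3m$, and its part in that degree is
\[
h^{3m-2}\,(\hat y_{2m-2}+\hat y_{2m-1}).
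\]
By Lemma~\ref{lem:onG} the bracket restricts to $r^{2m-2}(1+r)\hat y_0\neq0$ on $G$. So this part is non-zero, and it spans a facet of height $3m-1$ because $\dim H=3$. It vanishes to order exactly $3m-2$ along $\{\Phi=0\}$, which is persistent by Example~\ref{ex:G}. Finally, $3m-1$ does not divide $3m-2$.
\end{proof}

We can now answer Question~\ref{qu:finite}.

\begin{Thm}\label{thm:main}
The Laurent polynomials $f_0,f_1,f_2,\ldots$ in four variables are binomially rigid, have non-negative integer coefficients, and have exponents that generate $\ZZ^4$. In particular they are rigid MMLPs. They all have the same classical period, and each mutation class contains only finitely many of them.

Thus there are infinitely many mutation classes of rigid MMLPs in four variables, and Conjecture~5.1 of~\cite{CKPT} is false for $n=4$.
\end{Thm}

\begin{proof}
The first two sentences follow from Propositions~\ref{prop:rigid} and~\ref{prop:positive} and the criterion recalled in \S\ref{sec:defs}. The periods agree by Lemma~\ref{lem:newton}(3). If $f_m$ is mutation equivalent to $g$ and $m\geq1$, then $3m-1$ belongs to the finite set $\cH(g)$, by Proposition~\ref{prop:wild} and Theorem~\ref{thm:invariant}. The conjecture would put the resulting infinite set of classes in bijection with a set of deformation classes that is finite by~\cite[Theorem~1.1]{Birkar}.
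\end{proof}

The last step is a comparison of cardinalities. It does not depend on how a Fano variety is attached to a Laurent polynomial, and it also excludes any finite-to-one map from mutation classes to deformation classes of terminal Fano fourfolds.

\section{A 3-dimensional Result}\label{sec:three}

Corti, Filip and Petracci~\cite{CFP} study a local version of the theory, in which a Laurent polynomial on an affine lattice should describe a deformation of a Gorenstein toric singularity. A mutation now has the form $\bx^v\mapsto\bx^va^{w(v)}$, where $w$ is a non-constant affine function and the exponents of $a$ lie in the kernel of its linear part.

The \emph{$0$-mutable} polynomials are defined recursively, in any number of variables~\cite[\S2.3]{CFP}. In one variable they are the polynomials $\bx^l(1+\bx^v)^k$ with $v$ primitive. In general they form the smallest class that contains those in fewer variables, and that is closed under products and under mutation of irreducible polynomials. The factors $a$ are required to be $0$-mutable. An irreducible normalised polynomial $f$ is \emph{rigid maximally mutable} if the only polynomials that admit all the mutations of $f$ are its scalar multiples. This second definition, due to Kasprzyk, is given in~\cite[\S3.2]{CFP} for two variables, and there the two notions are stated to coincide. It makes sense verbatim in three variables, where the notions differ.

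\begin{Thm}
The irreducible normalised polynomial
\[
t(t+u^2+v^2)^2+(1-t)^2u^2v^2\in\ZZ_{\geq0}[u,v,t]
\]
is rigid maximally mutable but is not $0$-mutable.
\end{Thm}

\begin{proof}
Up to a monomial this is $h$, regarded as a polynomial on the affine lattice of monomials of degree $-1$. Suppose that $g$ admits all the mutations of $h$. If an affine function $w$ is non-negative on $H$, then $h$ is mutable with respect to $w$ and every power of a suitable primitive binomial. Hence $g$ has no terms with $w<0$, and so $\Newt g\subseteq H$. By Example~\ref{ex:f0}, $h$ is mutable with respect to the first three pairs in~\eqref{eq:data}, so $g\in A_0$. Lemma~\ref{lem:h} shows that $g$ is a multiple of $h$.

All $0$-mutable polynomials are real. Those in at most two variables vanish along no persistent divisor, by Example~\ref{ex:cylinder}. This property is preserved by products. It is preserved by mutations too, by Lemma~\ref{lem:transport} applied to the inverse mutation. But $h$ vanishes along the persistent divisor of Example~\ref{ex:G}.
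\end{proof}

\section{Remarks on Other Dimensions}\label{sec:higher}

Adding variables carries Theorem~\ref{thm:main} upwards.

\begin{Cor}
For every $n\geq4$ there are infinitely many mutation classes of rigid MMLPs in $n$ variables with the same classical period.
\end{Cor}

\begin{proof}
Take $f_m+\sum_{i=5}^n(\bx^{e_i}+\bx^{-e_i})$, where $e_1,\ldots,e_n$ is the standard basis of $\ZZ^n$. Its period is determined by that of $f_m$. The only new lattice points in the Newton polytope are the vertices $\pm e_i$, so this polynomial is binomially rigid with respect to the pairs~\eqref{eq:data}, extended by zero. The facet in Proposition~\ref{prop:wild} remains a wild face of height $3m-1$, and Theorem~\ref{thm:invariant} applies.
\end{proof}

Two cases are not settled here. The first is Question~\ref{qu:finite} for $n=3$, where $\cH(f)$ is always empty. The second is that of Fano manifolds. The monomials $y$, $z$, $x/t$ and $t^2x^3/(y^2z^2)$ span a facet of $P_0$. The cone over this facet gives an isolated quotient singularity $\frac15(1,2,2,2)$, which is rigid by~\cite{Schlessinger}. So the toric variety of $P_0$ cannot be smoothed, and we do not expect $f_0$ to be mirror to a manifold.

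\begin{Que}
Do the rigid MMLPs that are mirror to a given Fano manifold fall into finitely many mutation classes? Can any of them have a wild face?
\end{Que}

\end{document}
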